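\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Two-sided dimension bounds for stochastic attractors
of shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih, Flandoli and Titi showed that the stochastic GOY and Sabra shell
models, coupled to a linear advection model through a parameter $\lambda$,
have a random attractor of finite Hausdorff dimension. We determine, up to a
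constant factor, how large this dimension can be. For every additive noise
with finite energy input, the fractal dimension is at most $\log_2(1+G)+C$,
where $G$ is a Grashof number proportional to $\nu^{-3}$. A subset of the
attractor that carries all stationary solutions obeys the bound predicted by
Kolmogorov's theory, up to an additive constant. In the other direction, for
the GOY model and the standard Sabra model we exhibit noises for which the
dimension lies between $\frac{3}{10}\log_2G-C$ and $\frac12\log_2G+C$, and
noises independent of $\nu$ for which it is of exact order $\log(1/\nu)$. We
also show that the attractor is upper semicontinuous at every $\lambda$, and
that the nonlinear and the advected fields coincide on it.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A shell model describes a turbulent flow by one complex amplitude for each
wave number $k_n=k_02^n$, $n\ge1$. We consider the GOY and Sabra models with
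additive noise, in the coupled form studied by Bessaih, Flandoli and Titi
\cite{BFT}:
\begin{equation}\label{system}
\begin{aligned}
du_n+\big(\nu k_n^2u_n+b_n(u+\lambda w,u)\big)dt&=\sigma_nd\beta_n,\\
dw_n+\big(\nu k_n^2w_n+b_n(u+\lambda w,w)\big)dt&=\sigma_nd\beta_n.
\end{aligned}
\end{equation}
Here $\nu>0$, $\lambda\in\mathbb R$, the bilinear terms $b_n$ conserve
energy, and the $\beta_n$ are independent complex Brownian motions with
$E|\beta_n(1)|^2=1$. For $\lambda=0$ the field $u$ solves the nonlinear model
and $w$ is linearly advected by $u$. The coupling was devised in
\cite{ABBPT,BLPT} in order to compare the statistics of these two fields.

The main result of \cite{BFT} assumes that
$\sum k_n^{2\epsilon}|\sigma_n|^2<\infty$ for some $\epsilon>0$. It provides a
random attractor $\cA_\lambda(\omega)$, upper semicontinuous at $\lambda=0$,
whose Hausdorff dimension is less than $K_3n\ln n$. The integer $n$ is
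determined implicitly, through moments of the radius of an absorbing ball.
No lower bound is given, so the attractor might be a single point. Such a
collapse under additive noise does occur in other equations; see, e.g.,
\cite{Gess}.

Kolmogorov's theory suggests what the dimension should be. If $\varepsilon$
is the mean rate of energy dissipation, the active shells are those with
$k_n\le k_d:=(\varepsilon/\nu^3)^{1/4}$, and they carry about
$2\log_2(k_d/k_0)$ real degrees of freedom. For a constant deterministic
force, Constantin, Levant and Titi proved an upper bound of order
$\log(1/\nu)$ \cite{CLT1}, and lower bounds of the same order for particular
forces \cite{CLT2}. White noise raises two new difficulties. First, It\^o's
energy balance does not control the whole attractor, because a trajectory in
it can be selected with knowledge of the future of the noise. Second, there
are no equilibria whose unstable eigenvalues could be counted.

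Abstract upper bounds for random attractors, based on volume contraction, are
due to Debussche \cite{Deb} and to Langa and Robinson \cite{LR}. Lower bounds
have been obtained for multiplicative noise, which leaves the zero solution in
place \cite{CLR,Gess}. For degenerate additive noise, the instability of an
Ornstein--Uhlenbeck solution has been proved for several finite-dimensional
fluid models, by Coti Zelati and Hairer \cite{CZH}, by Bedrossian, Blumenthal
and Punshon-Smith \cite{BBPS}, and by Hairer and Stacy \cite{HS}. Those works
concern the top Lyapunov exponent and the non-uniqueness of stationary
measures. We know of no earlier explicit upper bound, and of no earlier lower
bound, for the dimension of the attractor of \eqref{system}.

\subsection{Content of the paper}

Our standing assumption is only that $\sum|\sigma_n|^2<\infty$. We introduce
the dimensionless numbers
\begin{equation}\label{grashof}
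G_n=\frac{(1+\lambda)^2|\sigma_n|^2}{\nu^3k_n^4},\qquad
G=\sum_{n\ge1}16^nG_n,\qquad
\Gamma=\sum_{n\ge1}16^nG_n(1+G_n).
\end{equation}
In a stationary state the advecting field $u+\lambda w$ dissipates energy at
the rate $\varepsilon=\frac12(1+\lambda)^2\sum|\sigma_n|^2$, so that
$G=2(k_d/k_0)^4$. Throughout, $C$ denotes a constant that depends only on the
model, that is, on the choice between GOY and Sabra and on the Sabra parameter
$\delta$. We prove the following.

\begin{enumerate}
\item The attractor exists, is upper semicontinuous at every $\lambda$, and is
contained in the diagonal $\{u=w\}$ (Theorem \ref{thm:attractor}).

\item Its fractal dimension satisfies, almost surely,
\[
\dim_f\cA_\lambda\le\tfrac12\log_2(1+\Gamma)+C\le\log_2(1+G)+C
\]
(Theorem \ref{thm:upper}).

\item All stationary solutions are carried by a subset of the attractor whose
Hausdorff dimension is at most $2\log_2(1+k_d/k_0)+C$ (Theorem
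\ref{thm:stationary}).

\item The logarithmic order is optimal (Theorem \ref{thm:lower} and Corollary
\ref{cor:sharp}). For the GOY model, and for the Sabra model with
$\frac18\le\delta\le\frac78$, and for every large $G$, there is a noise such
that, almost surely,
\[
\tfrac3{10}\log_2G-C\le\dim_H\cA_\lambda\le\dim_f\cA_\lambda
\le\tfrac12\log_2G+C.
\]
The same holds with a smaller lower coefficient for all
$\delta\in(0,1)\cup[\frac{17}{16},2]$.
\end{enumerate}

The first three statements hold for every noise and every $\delta$. The lower
bound requires forced shells that are at least five apart. It says nothing
about noise acting on consecutive shells, and we do not close the gap between
$\frac3{10}$ and $\frac12$.

For the upper bounds we replace the usual Ornstein--Uhlenbeck change of
variables by a \emph{bounded} one. It is obtained by interpolating the noise
on a random grid, in the spirit of the taut strings of \cite{LS}. The rest is
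the classical volume method \cite{Temam,CI}, with a trace estimate that
exploits the gaps in the spectrum. For the lower bound, the idea of forcing
every fifth shell is taken from \cite{CLT2}. It was found there that a
constant state on one shell has three, two or one unstable directions,
according to $\delta$. We prove that these counts persist for an
Ornstein--Uhlenbeck amplitude. The delicate directions are those that are
neutral without viscosity and are destabilized by it, a classical mechanism
for constant coefficients \cite{KM}. They are not detected by the asymptotics
of the top exponent, and we reach them through an invariant cone.

Section 2 constructs the stochastic flow and compares $u$ with $w$. Section 3
collects what we need about random dynamical systems. Section 4 constructs the
attractor and proves the upper and the lower bounds.

\section{Well-posedness and dependence on $\lambda$}

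\subsection{Functional setting}

Replacing $t$ by $\nu k_0^2t$ and dividing $u,w$ by $\nu k_0$, we reduce
\eqref{system} to the case $\nu=k_0=1$, with $\sigma_n$ replaced by
$\sigma_n/(\nu^{3/2}k_0^2)$. The numbers \eqref{grashof} do not change. All
proofs are written in these units, so $k_n=2^n$.

Let $H$ be the space of square summable complex sequences, with the real inner
product $\langle u,v\rangle=\operatorname{Re}\sum u_n\overline v_n$ and the
norm $|\cdot|$. Put $(Au)_n=k_n^2u_n$. Let $V$ be the space with norm
$\|u\|=|A^{1/2}u|$, and $V'$ its dual. We write $P_N$ for the projection onto
the first $N$ shells; its real rank is $2N$. As in \cite{BFT},
$B(u,v)=(b_n(u,v))_{n\geq1}$, where for the GOY model
\[
b_n(u,v)=ik_n\Big(\tfrac14\overline v_{n-1}\overline u_{n+1}
-\tfrac12(\overline u_{n+1}\overline v_{n+2}
+\overline v_{n+1}\overline u_{n+2})
+\tfrac18\overline u_{n-1}\overline v_{n-2}\Big),
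\]
and for the Sabra model
\begin{align*}
b_n(u,v)={}&\tfrac i3k_{n+1}\big[(1+\delta)\overline v_{n+1}u_{n+2}
+(2-\delta)\overline u_{n+1}v_{n+2}\big]\\
&+\tfrac i3k_n\big[(1-2\delta)\overline u_{n-1}v_{n+1}
-(1+\delta)\overline v_{n-1}u_{n+1}\big]\\
&+\tfrac i3k_{n-1}\big[(2-\delta)u_{n-1}v_{n-2}
+(1-2\delta)u_{n-2}v_{n-1}\big].
\end{align*}
Entries with index $\le0$ vanish. For the GOY model we set $\delta=\frac12$ by
convention. We recall from \cite[Section 2.1]{BFT} that
\begin{equation}\label{B}
|B(u,v)|+|B(v,u)|\le C\|u\||v|,\qquad |B(u,v)|_{V'}\le C|u||v|,
\end{equation}
and that $\langle B(u,v),v\rangle=0$ if $u$ or $v$ belongs to $V$. Define the
real linear operator $S(u)v=-B(u,v)-B(v,u)$.

\begin{lemma}\label{lem:B}
For $u\in V$ the operator $S(u)$ is Hilbert--Schmidt on $H$, with
$\|S(u)\|_{HS}\le C\|u\|$, and $\Tr(P_NS(u))=0$ for every $N$. If
$|z_n|\le c2^n$ for all $n$, then
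$|\langle B(u,v),z\rangle|\le Cc\|u\|\|v\|$.
\end{lemma}

\begin{proof}
The term $b_n(u,v)$ is a sum of boundedly many monomials of modulus at most
$C2^n|u_i||v_j|$, with $1\le|i-n|\le2$ and $1\le|j-n|\le2$. Hence $S(u)$ is a
band matrix with zero diagonal, whose entries in row $n$ are at most
$C2^n\sum_{|i-n|\le2}|u_i|$. This gives the first two claims. The last one
follows from the same description and the Cauchy--Schwarz inequality.
\end{proof}

We write $\tu=(u,w)\in\widetilde H=H\times H$ and $\widetilde V=V\times V$,
and keep the notation $|\cdot|$, $\|\cdot\|$, $A$ on the product. For
$\tu'=(u',w')$ we put
$\widetilde B_\lambda(\tu,\tu')=(B(u+\lambda w,u'),B(u+\lambda w,w'))$. This
operator has the cancellation property of $B$. It satisfies \eqref{B} and the
last estimate of Lemma \ref{lem:B}, with $C$ replaced by $C(1+|\lambda|)$.

\subsection{An auxiliary process and the stochastic flow}

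Let $\Omega$ be the space of continuous paths $\mathbb R\to H$ that vanish at
$0$. Let $P$ be the law of the two-sided process $W=(\sigma_n\beta_n)_{n\ge1}$,
and let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ be the ergodic shift. For
$0<c\le1$ put
\[
\Sigma=\sum_n|\sigma_n|^2,\qquad
\Sigma_c=\sum_n|\sigma_n|^2\big(1+c^{-2}16^{-n}|\sigma_n|^2\big)<\infty.
\]

\begin{lemma}\label{lem:split}
Almost surely $W=Y+z$, where $z\in C(\mathbb R;V)$ satisfies
\[
|z_n(t)|\le c2^n,\qquad\|z(t)\|^2\le\Sigma\qquad\text{for all }n,t,
\]
and $\dot Y\in L^2_{loc}(\mathbb R;V')$. The integrals
$\int_j^{j+1}|\dot Y|_{V'}^2dt$, $j\in\mathbb Z$, are independent and
identically distributed, with mean at most $C\Sigma_c$.
\end{lemma}

\begin{proof}
If $\sigma_n=0$, take $Y_n=z_n=0$. Otherwise let
$r_n=\min(c2^n,2^{-n}|\sigma_n|)$, and let $\tau_n$ be the integer power of
$2$ such that
\[
\tfrac12r_n^2|\sigma_n|^{-2}<\tau_n\le r_n^2|\sigma_n|^{-2}\le1.
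\]
For each interval $I=[j\tau_n,(j+1)\tau_n]$ set
\[
h_I=\sup_{s\ne t\in I}
\frac{|\beta_n(t)-\beta_n(s)|}{\tau_n^{1/4}|t-s|^{1/4}},\qquad
m_I=1+\lfloor h_I^4\rfloor.
\]
By Brownian scaling the law of $m_I$ is independent of $n$ and $I$, and all
its moments are finite. Divide $I$ into $m_I$ equal parts. On each part the
oscillation of $W_n$ is at most
$|\sigma_n|h_I\tau_n^{1/2}m_I^{-1/4}\le r_n$. Let $Y_n$ interpolate $W_n$
linearly on this grid, and put $z_n=W_n-Y_n$. Then $|z_n|\le r_n$. This gives
the bounds on $z$ and, by dominated convergence, its continuity in $V$.
Moreover $|\dot Y_n|\le m_Ir_n/\tau_n\le2m_I|\sigma_n|^2/r_n$ on $I$, whence
\[
E\int_0^1|\dot Y|_{V'}^2dt\le C\sum_n4^{-n}|\sigma_n|^4r_n^{-2}\le C\Sigma_c.
\]
All the grids contain $\mathbb Z$, and the construction on $[j,j+1]$ uses only
the increments of $W$ on that interval.
\end{proof}

By the law of large numbers, the following holds on a Borel set $\Omega'$ of
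full measure, for every $c=1/i$, $i\in\mathbb N$. There is a decomposition
$W=Y+z$ with the pathwise properties stated in the lemma, for which
$T^{-1}\int_{-T}^0|\dot Y|_{V'}^2dt$ converges to a limit not exceeding
$C\Sigma_c$. The existence of such a decomposition is preserved by shifts. It
therefore holds on the invariant Borel set of full measure
\[
\Omega^0=\{\omega:\theta_t\omega\in\Omega'\text{ for almost every }t\}.
\]
We use $z$ only in pathwise estimates, so it does not matter that it is
neither adapted nor stationary.

A \emph{solution} of \eqref{system} on an interval $I$ is a function in
$C(I;\widetilde H)\cap L^2_{loc}(I;\widetilde V)$ that satisfies each equation
in integrated form. For the GOY equation, see also \cite{BBBF}.

\begin{theorem}\label{thm:flow}
For every $\omega\in\Omega^0$, $\lambda\in\mathbb R$ and
$\tu_0\in\widetilde H$ there is a unique solution
$\varphi^\lambda(t,\omega)\tu_0$ on $[0,\infty)$ with initial value $\tu_0$.
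It is measurable in $\omega$ and continuous in $(\lambda,\tu_0)$, and
$\varphi^\lambda(t+s,\omega)=\varphi^\lambda(t,\theta_s\omega)\circ
\varphi^\lambda(s,\omega)$.

Given $\Lambda\ge0$, there is $c=1/i$, depending only on $\Lambda$ and the
model, with the following property. If $|\lambda|\le\Lambda$, then for every
solution $\tu$ the function $v=\tu-(z,z)$ satisfies
\begin{equation}\label{energy}
\frac d{dt}|v|^2+|v|^2+\frac12\|\tu\|^2\le F,\qquad
F:=C\big(\Sigma+|\dot Y|_{V'}^2\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\widetilde z=(z,z)$ and $\widetilde Y=(Y,Y)$. Then
$\dot v=\dot{\widetilde Y}-A\tu-\widetilde B_\lambda(\tu,\tu)$ is locally
square integrable in $\widetilde V'$, so we may test it against
$v=\tu-\widetilde z$. By the cancellation property and Lemma \ref{lem:B},
\[
\frac12\frac d{dt}|v|^2\le-\|\tu\|^2+C(1+\Lambda)c\|\tu\|^2
+\|\tu\|\|\widetilde z\|
+|\dot{\widetilde Y}|_{V'}\big(\|\tu\|+\|\widetilde z\|\big).
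\]
Choose $c$ so that $C(1+\Lambda)c\le\frac14$. Young's inequality and the bound
$|v|^2\le\frac14\|v\|^2\le\frac12\|\tu\|^2+\frac12\|\widetilde z\|^2$ then
give \eqref{energy}.

The Galerkin approximations satisfy the same inequality, with $P_Nz$ in place
of $z$. The usual compactness argument \cite[Chapter III]{Temam} yields a
solution. If $\tu,\tu'$ are solutions with parameters
$\lambda,\lambda'\in[-\Lambda,\Lambda]$, then by \eqref{B} their difference
$e$ satisfies
\[
\frac d{dt}|e|^2\le C(1+\Lambda)\|\tu\||e|^2+C|\lambda-\lambda'|^2|\tu|^4.
\]
Uniqueness, continuity and the cocycle identity follow. By uniqueness the
whole Galerkin sequence converges, which gives measurability.
\end{proof}

\subsection{Comparison of the two fields}

The next observation is elementary. It uses the fact that the same noise
drives both equations of \eqref{system}. It does not apply to independent
noises, the case treated in \cite{BF} for the Navier--Stokes equations.

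\begin{proposition}\label{prop:sync}
For every $\lambda$, every solution satisfies, in the original units,
\[
|u(t)-w(t)|\le e^{-\nu k_1^2(t-s)}|u(s)-w(s)|,\qquad s\le t.
\]
\end{proposition}

\begin{proof}
The difference $e=u-w$ solves $\dot e+\nu Ae+B(u+\lambda w,e)=0$. Test this
equation against $e$.
\end{proof}

By Minkowski's inequality it follows that, for $p\ge1$, the averages
$T^{-1}\int_0^T|u_n|^pdt$ and $T^{-1}\int_0^T|w_n|^pdt$ have the same upper
and lower limits as $T\to\infty$. Thus, for the system of \cite{BFT}, the
long-time structure functions of the two fields agree, also at $\lambda=0$.

\section{Random dynamical systems}

\subsection{Attractors and their dimension}

We write $d_H(X,X')=\sup_{x\in X}\operatorname{dist}(x,X')$.

\begin{definition}[\cite{CF}]
A random attractor of a cocycle $\varphi$ is a family of nonempty compact sets
$\cA(\omega)$ such that $\operatorname{dist}(x,\cA(\omega))$ is measurable for
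every $x$ and, almost surely,
\[
\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)\quad(t\ge0),\qquad
\lim_{t\to\infty}d_H\big(\varphi(t,\theta_{-t}\omega)X,\cA(\omega)\big)=0
\]
for every bounded deterministic set $X$.
\end{definition}

A random attractor is unique up to null sets \cite{Crauel}. The one
constructed below is therefore that of \cite{BFT} whenever the latter is
defined. If $n(X,r)$ is the least number of sets of diameter at most $r$ that
cover $X$, the fractal dimension of $X$ is
$\dim_fX=\limsup_{r\to0}\log n(X,r)/\log(1/r)$. The Hausdorff dimension
satisfies $\dim_HX\le\dim_fX$. It is stable under countable unions, and
Lipschitz maps do not increase it.

\subsection{Lyapunov exponents}

We use the multiplicative ergodic theorem in the following form
\cite[Sections 3.4 and 4.3]{Arnold}.

\begin{theorem}\label{thm:met}
Let $L(t)$, $t\in\mathbb R$, be a continuous stationary ergodic process of real
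square matrices with $E\|L(0)\|<\infty$. Let $U(t,s)$ be the propagator of
$\dot y=L(t)y$. There are finitely many constants $\chi_i$ and, almost surely,
complementary projections $\Pi_i(s)$ with $U(t,s)\Pi_i(s)=\Pi_i(t)U(t,s)$,
which have the following properties. Nonzero solutions in the range of $\Pi_i$
satisfy $t^{-1}\log|y(t)|\to\chi_i$ as $t\to\pm\infty$. Moreover
$\sum_i\chi_i\operatorname{rank}\Pi_i=E\Tr L(0)$, and for every $\eta>0$ there
is a finite random $K$ such that
\[
\|U(t,s)\Pi_i(s)\|\le Ke^{\chi_i(t-s)+\eta|t-s|+\eta|s|},\qquad
s,t\in\mathbb R.
\]
\end{theorem}

The sum of the ranges of the $\Pi_i(0)$ with $\chi_i>0$ is called the
\emph{unstable space}.

\section{Application to the shell model}

\subsection{The random attractor}

Fix $\omega\in\Omega^0$ and $\Lambda$, and let $|\lambda|\le\Lambda$. Since
$T^{-1}\int_{-T}^0F$ converges, as $t\to-\infty$ we have
\begin{equation}\label{R}
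\int_{t-1}^tF\,ds=o(|t|),\qquad
R(t):=\int_{-\infty}^te^{s-t}F(s)\,ds=o(|t|).
\end{equation}
Call a solution on $(-\infty,0]$ \emph{tempered} if
$\liminf_{t\to-\infty}e^{t/4}|\tu(t)|=0$. By \eqref{energy}, every solution
satisfies $|v(t)|^2\le e^{s-t}|v(s)|^2+R(t)$ for $s\le t$. Letting
$s\to-\infty$ along a suitable sequence, we find that every tempered solution
satisfies
\begin{equation}\label{tempered}
|v(t)|^2\le R(t),\qquad
\int_s^t\|\tu\|^2dr\le2R(s)+2\int_s^tF\,dr\qquad(s\le t\le0).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\lambda_j\to\lambda$ and $T_j\to\infty$. Let $\tu^j$ be a solution on
$[-T_j,0]$ with parameter $\lambda_j$ and $|\tu^j(-T_j)|\le T_j$. Then a
subsequence converges in $\widetilde H$, at every $t\le0$, to a tempered
solution with parameter $\lambda$.
\end{lemma}

\begin{proof}
Take $\Lambda=\sup_j|\lambda_j|$. We have
$\limsup_j|v^j(t)|^2\le R(t)$ for every $t\le0$. By \eqref{energy} and
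\eqref{B}, on each bounded interval $v^j$ is bounded in $L^2(\widetilde V)$
and $\dot v^j$ is bounded in $L^2(\widetilde V')$. By the Aubin--Lions lemma,
a subsequence converges in $\widetilde H$ at almost every $t$. The continuity
statement of Theorem \ref{thm:flow} extends the convergence to every $t$, and
shows that the limit is a solution. It is tempered because $|v|^2\le R$.
\end{proof}

\begin{theorem}\label{thm:attractor}
For every $\lambda$, the set
\[
\cA_\lambda(\omega)=\{\tu(0):\tu\text{ is a tempered solution of
\eqref{system}}\}
\]
is the random attractor of $\varphi^\lambda$. For every $\omega\in\Omega^0$ it
is contained in $\{u=w\}$, and
\[
\lim_{\lambda\to\lambda_0}
d_H\big(\cA_\lambda(\omega),\cA_{\lambda_0}(\omega)\big)=0
\qquad\text{for every }\lambda_0\in\mathbb R.
\]
\end{theorem}

\begin{proof}
By \eqref{R} and \eqref{tempered}, for large $T$ all tempered solutions with
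$|\lambda|\le\Lambda$ satisfy $|\tu(-T)|\le T$. Lemma \ref{lem:compact} now
shows that $\cA_\lambda(\omega)$ is nonempty and compact, that it attracts
bounded sets, and that it is upper semicontinuous in $\lambda$. It also shows
that
\[
\operatorname{dist}(x,\cA_\lambda(\omega))=\lim_{j\to\infty}\
\inf_{|\tu_0|\le j}|x-\varphi^\lambda(j,\theta_{-j}\omega)\tu_0|,
\]
which is measurable. Invariance holds because solutions extend uniquely
forward in time and temperedness is preserved by shifts. Finally, letting
$s\to-\infty$ in Proposition \ref{prop:sync} gives $u=w$ for a tempered
solution.
\end{proof}

On the diagonal, \eqref{system} is a single equation with nonlinearity
$(1+\lambda)B(u,u)$. If $\lambda=-1$ this equation is linear, the attractor is
a point, $G=0$, and all the bounds below are trivial. From now on we fix
$\lambda\ne-1$; exceptional null sets may depend on it. Then $x=(1+\lambda)u$
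solves
\begin{equation}\label{reduced}
dx+\big(Ax+B(x,x)\big)dt=(1+\lambda)dW.
\end{equation}
The map $x\mapsto(x,x)/(1+\lambda)$ carries the set $\cA(\omega)$ of values
$x(0)$ of the tempered solutions of \eqref{reduced} onto
$\cA_\lambda(\omega)$. It preserves both dimensions.

Equation \eqref{reduced} is the diagonal part of \eqref{system} with coupling
parameter $0$ and with noise intensities
$(1+\lambda)^2|\sigma_n|^2=16^nG_n$. We may therefore apply the preceding
results to it with $\Lambda=0$, $\Sigma=G$ and $\Sigma_c\le C\Gamma$. By
\eqref{R} and \eqref{tempered}, almost surely,
\begin{equation}\label{diss}
\sup_x\int_{t-1}^t\|x\|^2ds=o(|t|),\qquad
\limsup_{T\to\infty}\ \sup_x\frac1T\int_{-T}^0\|x\|^2ds\le C\Gamma,
\end{equation}
where the suprema are over all tempered solutions of \eqref{reduced}.

\subsection{Dimension in terms of dissipation}

\begin{lemma}\label{lem:trace}
Let $N\ge1$, $\alpha=2\cdot4^N$ and $x\in V$. Every orthogonal projection
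$\Pi$ of finite rank with range in $V$ satisfies
\[
\Tr\Pi\big(\alpha-A+S(x)\big)\le2N\alpha+C4^{-N}\|x\|^2.
\]
\end{lemma}

\begin{proof}
Let $(\phi_i)$ be the real coordinate basis of $H$, with $A\phi_i=a_i\phi_i$.
Put $\pi_i=\langle\Pi\phi_i,\phi_i\rangle\in[0,1]$ and
$p_i=\langle P_N\phi_i,\phi_i\rangle\in\{0,1\}$. Then
\[
\|\Pi-P_N\|_{HS}^2=\sum_i(\pi_i+p_i-2\pi_ip_i)=\sum_i|\pi_i-p_i|.
\]
We have $|\alpha-a_i|\ge4^N$ for all $i$, and $\alpha-a_i>0$ exactly when
$p_i=1$. Hence
\begin{align*}
\Tr\Pi(\alpha-A)
&=\sum_ip_i(\alpha-a_i)-\sum_i|\pi_i-p_i|\,|\alpha-a_i|\\
&\le2N\alpha-4^N\|\Pi-P_N\|_{HS}^2.
\end{align*}
On the other hand, by Lemma \ref{lem:B},
\[
\Tr\Pi S(x)=\Tr(\Pi-P_N)S(x)\le4^N\|\Pi-P_N\|_{HS}^2+C4^{-N}\|x\|^2.
\]
Add the two inequalities.
\end{proof}

The next statement is deterministic.

\begin{proposition}\label{prop:cover}
Let $\cU$ be a nonempty family of solutions of \eqref{reduced} on
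$(-\infty,0]$, all driven by the same path. Assume that
\begin{gather*}
h(t):=\sup_{x\in\cU}\int_{t-1}^t\|x\|^2ds=o(|t|)\quad\text{as }t\to-\infty,\\
\cE:=\limsup_{T\to\infty}\ \sup_{x\in\cU}\frac1T\int_{-T}^0\|x\|^2ds<\infty.
\end{gather*}
Then $\cU(0)=\{x(0):x\in\cU\}$ satisfies
$\dim_f\cU(0)\le\frac12\log_2(1+\cE)+C$. If $\cE\le1/C$, then $\cU(0)$ is a
single point.
\end{proposition}

\begin{proof}
\textbf{Step 1} (differences of solutions). For $x,x'\in\cU$, the difference
$e=x'-x$ solves
\[
\dot e+Ae=S(x)e-B(e,e)=S\big(\tfrac12(x+x')\big)e.
\]
The first form gives
\begin{equation}\label{lip}
|e(t)|\le|e(s)|\exp\Big(-4(t-s)+C\int_s^t\|x\|dr\Big),\qquad s\le t.
\end{equation}
The second gives $\frac d{dt}\|e\|^2\le C\|x+x'\|^2|e|^2$. Choose
$s\in[t-1,t]$ with $\|e(s)\|^2\le4h(t)$, and combine the two inequalities on
$[s,t]$. We obtain
\begin{equation}\label{Vbound}
\|e(t)\|\le C\exp\big(C\sqrt{h(t)}\big).
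\end{equation}
If $\cE$ is small, then \eqref{lip} with $t=0$ and $s\to-\infty$, together
with \eqref{Vbound}, yields $e(0)=0$. This proves the last assertion.

Let $I=[s,s+\tau]$, and let $U_I$ be the propagator over $I$ of
$\dot\ell=(-A+S(x))\ell$. If $\ell(s)=e(s)$, then by \eqref{B}
\[
\frac d{dt}|e-\ell|^2\le C\|x\||e-\ell|^2+C|e|^4.
\]
Therefore
\begin{equation}\label{taylor}
|e(s+\tau)-U_Ie(s)|\le K_I|e(s)|^2,\qquad
K_I=(1+C\sqrt\tau)\exp\Big(C\int_I\|x\|dr\Big).
\end{equation}

\textbf{Step 2} (covering the linear image). Fix $N$, and let $\alpha$ be as
in Lemma \ref{lem:trace}. The operator $U_I$ is compact. By the trace formula
\cite[Chapter V]{Temam}, its singular values satisfy
\[
s_1\cdots s_m\le\exp\int_I\ \sup_{\operatorname{rank}\Pi=m}
\Tr\Pi\big(-A+S(x)\big)\,dr.
\]
Put $\rho=3e^{-\alpha\tau}$, and let $m$ be the number of $s_i$ that exceed
$\rho$. By comparison of volumes, a $\rho$-separated subset of the ellipsoid
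with semiaxes $s_1,\dots,s_m$ has at most $\prod_{i\le m}(3s_i/\rho)$ points.
The other semiaxes are at most $\rho$. Hence the image of the unit ball under
$U_I$ is covered by at most
\begin{equation}\label{count}
e^{m\alpha\tau}s_1\cdots s_m\le
\exp\Big(2N\alpha\tau+C4^{-N}\int_I\|x\|^2dr\Big)
\end{equation}
balls of radius $6e^{-\alpha\tau}$. The inequality comes from Lemma
\ref{lem:trace}.

\textbf{Step 3} (the initial partition). Fix an integer $\tau$ with
$\vartheta:=14e^{-\alpha\tau}<1$. Let $L$ be a large integer, and divide
$[-L\tau,0]$ into $L$ intervals of length $\tau$. Let $K$ be the supremum of
$K_I$ over these intervals and over $x\in\cU$. The hypotheses and the
Cauchy--Schwarz inequality give $\log K=o(\sqrt L)$. Put
$r_0=e^{-\alpha\tau}/K$.

A ball of $V$ of radius $b\ge r$ is covered by
$\exp(C(1+\log(b/r))^2)$ sets of diameter $r$ in $H$. Indeed, only the first
$\log_2(b/r)+C$ shells need to be resolved. By \eqref{Vbound} we can therefore
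partition $\cU$ into $e^{o(L)}$ classes, each of diameter at most $r_0$ at
time $-L\tau$.

\textbf{Step 4} (refinement). Suppose that a class has diameter at most
$r\le r_0$ at the left end of one of the intervals $I$. Choose a member $x^*$
for which $\int_I\|x^*\|^2$ is within $1$ of the infimum over the class.
Linearize about $x^*$. By \eqref{taylor} and Step 2, the class splits into
subclasses of diameter at most $\vartheta r$ at the right end of $I$. Their
number is bounded by the right-hand side of \eqref{count} with $x=x^*$. Repeat
this up to time $0$.

To count the final classes, give mass $1$ to each initial class. At each
splitting, share the mass equally among the nonempty subclasses. By the choice
of $x^*$, the final class that contains $x$ has mass at least
\[
\exp\Big(-2N\alpha\tau L-C4^{-N}\Big(L+\int_{-L\tau}^0\|x\|^2dr\Big)\Big).
\]
The total mass is $e^{o(L)}$, and the final diameters are at most
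$\vartheta^L$. Letting $L\to\infty$, we get
\[
\dim_f\cU(0)\le
\frac{2N\alpha\tau+C4^{-N}(1+\cE\tau)}{\alpha\tau-\log14}.
\]
As $\tau\to\infty$ this yields $\dim_f\cU(0)\le2N+C16^{-N}\cE$. Take the least
$N\ge1$ with $16^N\ge1+\cE$.
\end{proof}

\subsection{Upper bounds for the dimension}

\begin{theorem}\label{thm:upper}
For both models, every $\lambda$ and every noise with
$\sum|\sigma_n|^2<\infty$, almost surely
\[
\dim_H\cA_\lambda(\omega)\le\dim_f\cA_\lambda(\omega)
\le\tfrac12\log_2(1+\Gamma)+C\le\log_2(1+G)+C.
\]
If $\Gamma\le1/C$, the attractor is almost surely a single point.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:cover} to the family of all tempered solutions,
using \eqref{diss}. Since $G_n\le G$, we have $1+\Gamma\le(1+G)^2$.
\end{proof}

When the $G_n$ are bounded, $\Gamma$ is comparable with $G$, and the first
bound is Kolmogorov's count. We now obtain that count for every noise, on the
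part of the attractor that determines the statistics. By a \emph{stationary
solution} we mean a stationary process $\tu(t)$, $t\in\mathbb R$, that solves
\eqref{system} and is adapted to a filtration for which $W$ is a Wiener
process. It may be defined on an extension of $\Omega$.

\begin{theorem}\label{thm:stationary}
There are sets $\mathcal K_\lambda(\omega)\subset\cA_\lambda(\omega)$ such
that every stationary solution satisfies $\tu(0)\in\mathcal K_\lambda(\omega)$
almost surely, and, almost surely,
\[
\dim_H\mathcal K_\lambda(\omega)\le\tfrac12\log_2(1+G)+C
\le2\log_2(1+k_d/k_0)+C+1.
\]
\end{theorem}

\begin{proof}
We may assume that $G>0$. Let $\cU_i$ be the family of tempered solutions of
\eqref{reduced} with $\int_{-T}^0\|x\|^2dt\le GT$ for all $T\ge i$. Let
$\mathcal K_\lambda$ be the image of $\bigcup_i\cU_i(0)$ under
$x\mapsto(x,x)/(1+\lambda)$. The dimension bound follows from \eqref{diss},
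Proposition \ref{prop:cover} and countable stability.

If $\tu$ is stationary, then $e^{-j/4}|\tu(-j)|\to0$ in probability, hence
almost surely along a subsequence. So $\tu$ is tempered, $u=w$, and
$x=(1+\lambda)u$ solves \eqref{reduced}. By \eqref{R}, \eqref{tempered} and
Lemma \ref{lem:split}, we have $|x(-T)|^2=o(T)$ and $E|x(0)|^2<\infty$.
It\^o's formula gives
\[
|x(0)|^2-|x(-T)|^2+2\int_{-T}^0\|x\|^2dt
=GT+2(1+\lambda)\int_{-T}^0\langle x,dW\rangle.
\]
The stochastic integrals over consecutive unit intervals are orthogonal and
have bounded variances. Their averages therefore tend to $0$ almost surely, by
the strong law for orthogonal sequences. Hence
$T^{-1}\int_{-T}^0\|x\|^2dt\to G/2$, and $x$ belongs to some $\cU_i$.
\end{proof}

\subsection{Instability of a forced shell}\label{sec:block}

In the rest of the paper $\delta\in(0,1)\cup[\frac{17}{16},2]$, and
\[
\mu_\delta=\begin{cases}
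6&\text{if }\frac18\le\delta\le\frac78,\text{ in particular for the GOY model},\\
4&\text{if }\frac{17}{16}\le\delta\le2,\\
2&\text{otherwise}.
\end{cases}
\]
We call the noise \emph{sparse} if the indices $m$ with $\sigma_m\ne0$ are at
least $3$ and differ from each other by at least $5$. For such a noise put
\[
\zeta(t)=(1+\lambda)\int_{-\infty}^te^{-(t-s)A}dW(s).
\]
This stationary process belongs almost surely to
$C(\mathbb R;H)\cap L^2_{loc}(\mathbb R;V)$, and $E\|\zeta(0)\|^2=G/2$. Since
$B(\zeta,\zeta)=0$, it is a tempered solution of \eqref{reduced}.

The linearized equation $\dot v=(-A+S(\zeta))v$ decouples. Each forced index
$m$ gives a block of four shells $m\pm1$, $m\pm2$. These blocks are disjoint,
and every other shell obeys $\dot v_n=-4^nv_n$. On the block of $m$ use the
coordinates
\begin{align*}
y&=(v_{m-2},\overline v_{m-1},v_{m+1},\overline v_{m+2})&&\text{(GOY)},\\
y&=(\overline v_{m-2},v_{m-1},-v_{m+1},v_{m+2})&&\text{(Sabra)}.
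\end{align*}
Take $4^mt$ as the new time, and put
$\xi=i\overline\zeta_m/(2^m\sqrt{G_m})$. Then $\xi$ is a stationary complex
Ornstein--Uhlenbeck process with drift $-\xi$ and unit noise, so its law does
not depend on any parameter. Substitution in the formulas for $b_n$ gives the
complex linear equation
\begin{equation}\label{block}
\dot y=\big(-D+gM(\xi_t)\big)y,\qquad
D=\operatorname{diag}\big(\tfrac1{16},\tfrac14,4,16\big),
\end{equation}
with
\[
M(\xi)=\begin{pmatrix}
0&\xi&0&0\\
-\delta\overline\xi&0&2\xi'&0\\
0&-2(1-\delta)\overline{\xi'}&0&-4\delta\xi\\
0&0&-4(1-\delta)\overline\xi&0
\end{pmatrix}.
\]
For the GOY model $\xi'=\overline\xi$ and $g=\frac14\sqrt{G_m}$. For the Sabra
model $\xi'=\xi$ and $g=\frac12\sqrt{G_m}$. In both cases $M(\xi)$ is
conjugate to $|\xi|M(1)$ by a diagonal unitary matrix. Define
\[
J=\operatorname{diag}\Big(\delta,\,1,\,\frac1{1-\delta},\,
-\frac\delta{(1-\delta)^2}\Big),\qquad Q(y)=y^*Jy,\qquad Q_D(y)=y^*JDy.
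\]
The matrix $JM(\xi)$ is skew-Hermitian for every $\xi$. The signs of $J$ are
$(+,+,+,-)$ if $\delta<1$, and $(+,+,-,-)$ if $\delta>1$. In each case the
positive entries belong to the least damped coordinates. Thus, with $d_*=8$
and $d_*=1$ respectively,
\begin{equation}\label{order}
J(d_*-D)\text{ is positive definite}.
\end{equation}
Call an eigenvector of $M(1)$ \emph{neutral} if its eigenvalue is purely
imaginary. The matrix is tridiagonal with nonzero off-diagonal entries, so its
eigenspaces are lines. In particular there are finitely many neutral lines.

\begin{lemma}\label{lem:average}
Let $a\in\mathbb R$ be such that $-Q_D(f)>aQ(f)$ for every neutral eigenvector
$f$. If $g$ is large enough, then almost surely every solution of
\eqref{block} with $Q(y(0))>0$ satisfies
$\liminf_{t\to\infty}t^{-1}\log|y(t)|\ge a$. The same statement holds with
$(J,D,M,\xi_t)$ replaced by $(-J,-D,-M,\xi_{-t})$.
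\end{lemma}

\begin{proof}
The replacement preserves \eqref{order}, with $-d_*$ in place of $d_*$, and
every other property used below. So we treat only the first statement.

\textbf{Step 1} (an invariant cone). Along a solution,
$\frac12\frac d{dt}Q=-Q_D\ge-d_*Q$. Hence $Q$ stays positive, and
\begin{equation}\label{Psi}
\frac12\frac d{dt}\log Q(y)=\Psi([y]),\qquad
\Psi([y]):=-\frac{Q_D(y)}{Q(y)}=-d_*+\frac{y^*J(d_*-D)y}{Q(y)}.
\end{equation}
Here $[y]$ is the class of $y$ in the projective space $\mathbb{CP}^3$. Set
$\Psi=+\infty$ where $Q=0$. By \eqref{order}, $\Psi$ is lower semicontinuous
and bounded below on the compact set $\mathcal C=\{[y]:Q(y)\ge0\}$.

\textbf{Step 2} (frozen amplitude). Choose $a'>a$ with $-Q_D(f)\ge a'Q(f)$ for
all neutral $f$. Let $\xi\ne0$, and let $\pi$ be a probability measure on
$\mathcal C$ that is invariant under $e^{tM(\xi)}$. We claim that
$\int\Psi\,d\pi\ge a'$.

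Diagonal unitary matrices preserve $Q$ and $Q_D$, so we may take $\xi=1$. We
may also assume that $\pi(Q=0)=0$. By Poincar\'e recurrence, $\pi$-almost
every $[y]$ is recurrent. As $Q(y)>0$ is conserved, there are $t_j\to\infty$
such that $e^{t_jM(1)}y$ converges to a unimodular multiple of $y$. By the
Jordan form, $y$ is then a sum of neutral eigenvectors $f_i$ with distinct
eigenvalues. Time averaging removes the cross terms of both Hermitian forms.
The time average of $\Psi$ along the orbit is therefore
\[
-\sum_iQ_D(f_i)\Big/\sum_iQ(f_i)\ \ge\ a'.
\]
The claim follows from the invariance of $\pi$ and Fatou's lemma.

\textbf{Step 3} (averaging). Let $\psi$ range over a countable dense family in
$C_c(\mathbb C)$, and $\tau$ over $\{1/i:i\in\mathbb N\}$. Put
$\psi_\tau(t)=\tau^{-1}\int_t^{t+\tau}\psi(\xi_s)ds$. We consider only paths
for which the ergodic theorem holds for all the observables $\psi(\xi_t)$ and
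$|\psi_\tau(t)-\psi(\xi_t)||\xi_t|$. These paths have full measure.

Suppose that the conclusion fails for a sequence $g\to\infty$, each time for
some such path and some solution. Since $Q(y)\le C|y|^2$, \eqref{Psi} gives
$\liminf_{T\to\infty}T^{-1}\int_0^T\Psi\,dt<a$. So the empirical measures of
$(\xi_t,[y(t)])$ have a limit point $\pi^g$ on $\mathbb C\times\mathcal C$
with $\int\Psi\,d\pi^g\le a$. Its first marginal is the law of $\xi_0$.

For $\phi\in C^1(\mathbb{CP}^3)$ let $X_\xi\phi$ be the derivative of $\phi$
along the flow of $M(\xi)$. Then
$\frac d{dt}\phi([y])=gX_{\xi_t}\phi+O(1)$, uniformly in $g$. Multiply by
$\psi_\tau$, whose derivative is $O(1/\tau)$, and integrate by parts in time.
Since $|X_\xi\phi|\le C_\phi|\xi|$, we obtain
\[
\Big|\int\psi(\xi)X_\xi\phi\,d\pi^g\Big|\le C_{\phi,\psi}
\Big(\frac{1+\tau^{-1}}g+E\big[|\psi_\tau(0)-\psi(\xi_0)||\xi_0|\big]\Big).
\]
The measures $\pi^g$ are tight; let $\pi$ be a limit point as $g\to\infty$.
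Letting $g\to\infty$ and then $\tau\to0$ gives
$\int\psi(\xi)X_\xi\phi\,d\pi=0$. Hence, for almost every $\xi$, the
conditional measure $\pi_\xi$ is invariant under $e^{tM(\xi)}$. Step 2 yields
$\int\Psi\,d\pi\ge a'>a$, whereas lower semicontinuity yields
$\int\Psi\,d\pi\le a$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:count}
There is $G_*$, depending only on the model, such that the unstable space of
the block of $m$ has real dimension at least $\mu_\delta$ whenever
$G_m\ge G_*$.
\end{proposition}

\begin{proof}
Let $f$ be neutral, with eigenvalue $s$, normalized by $f_1=1$. Since
$\det M(1)=-16\delta^2(1-\delta)\ne0$, we have $\varrho:=-s^2>0$. Define $r$
by $\varrho=\delta+(1-\delta)r$. Rows 1, 2 and 4 of $M(1)f=sf$ give
\[
f=\Big(1,\ s,\ -\tfrac12(1-\delta)r,\ 2(1-\delta)^2r/s\Big),
\]
and row 3 gives
\begin{equation}\label{r}
r\big(\varrho+16\delta(1-\delta)\big)=4\varrho.
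\end{equation}
By \eqref{r}, the four numbers $J_{ii}|f_i|^2$ are
\[
\delta,\qquad\delta+(1-\delta)r,\qquad\tfrac14(1-\delta)r^2,\qquad
(1-\delta)\big(\tfrac14r^2-r\big).
\]
Consequently
\begin{equation}\label{QQ}
Q(f)=2\delta+\tfrac12(1-\delta)r^2,\qquad
Q_D(f)=\tfrac5{16}\delta-(1-\delta)r\big(\tfrac{63}4-5r\big).
\end{equation}

\emph{Case $\frac18\le\delta\le\frac78$.} By \eqref{r}, $0<r<4$, and so
$\delta<\varrho<4$. We insert these bounds in \eqref{r} and use
$16\delta(1-\delta)\ge\frac74$. This gives $\frac15<r<3$. On this interval
\[
r\big(\tfrac{63}4-5r\big)\ge\tfrac94>\tfrac{35}{16}
\ge\frac{5\delta}{16(1-\delta)},
\]
so $Q_D(f)<0$.

\emph{Case $\frac{17}{16}\le\delta\le2$.} Here $16\delta(\delta-1)\ge\delta$.
If $r\ge0$, then $\varrho\le\delta$, so the left-hand side of \eqref{r} is
nonpositive, which is impossible. Thus $r<0$ and
$\delta<\varrho<16\delta(\delta-1)$. It follows that
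\[
(1-\delta)r=\frac{4(\delta-1)\varrho}{16\delta(\delta-1)-\varrho}
>\frac\varrho{4\delta}>\frac14,
\]
and $Q_D(f)<\frac{10}{16}-\frac{63}{16}<0$.

In these two cases Lemma \ref{lem:average} applies with some $a>0$. The form
$Q$ is positive on a coordinate subspace of real dimension $6$, respectively
$4$. For large $g$, all nonzero vectors of this subspace grow exponentially.
The subspace therefore meets the sum of the spaces with $\chi_i\le0$ only at
the origin, which gives the claim.

\emph{Remaining $\delta\in(0,1)$.} By \eqref{QQ}, $Q(f)>0$ for every neutral
$f$. The second statement of Lemma \ref{lem:average} thus applies with every
large $a$; take $a>2\Tr D$. For large $g$, the solutions with $Q(y(0))<0$ grow
at rate at least $a$ backward in time. So some Lyapunov exponent is at most
$-a$. The eight real exponents have sum $-2\Tr D$, so one of them is positive.
The unstable space is a complex subspace, hence its real dimension is at least
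$2$.
\end{proof}

\subsection{Lower bounds for the dimension}

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,1)\cup[\frac{17}{16},2]$. For every $\lambda$ and every
sparse noise with $\sum|\sigma_n|^2<\infty$, almost surely
\[
\dim_H\cA_\lambda(\omega)\ge\mu_\delta\,\#\{m:G_m\ge G_*\}.
\]
\end{theorem}

\begin{proof}
We construct tempered solutions by the Lyapunov--Perron method. The set
$\{m:G_m\ge G_*\}$ is finite, and we may assume that it is not empty.
Constants denoted by $K$ may depend on $\omega$ and on all parameters.

\textbf{Step 1} (splitting). Put $\mathcal L(t)=-A+S(\zeta(t))$. We choose a
large $N$ such that no block contains both an index $\le N$ and an index $>N$,
and such that all blocks with $G_m\ge G_*$ lie in $P_NH$. There are
arbitrarily large such $N$, and $P_N$ commutes with $\mathcal L(t)$. A solution
of $\dot y=\mathcal Ly+f$ in $(I-P_N)H$ satisfies
\begin{equation}\label{tail}
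\frac d{dt}|y|^2\le\big(C\|\zeta\|-4^N\big)|y|^2+|f|_{V'}^2.
\end{equation}
We require in addition that $4^N>CE\|\zeta(0)\|$.

Apply Theorem \ref{thm:met} on $P_NH$. Let $\Pi^u$ be the sum of the
projections with positive exponent, and let $\Pi^c=P_N-\Pi^u$. By Proposition
\ref{prop:count}, the unstable space $E^u$ has dimension at least
$\mu_\delta\#\{m:G_m\ge G_*\}$. Choose $\gamma>0$ such that all positive
exponents exceed $4\gamma$, and put $\eta=\gamma/2$. Almost surely,
\begin{align*}
\|U(t,s)\Pi^u(s)\|&\le Ke^{3\gamma(t-s)+\eta|s|},&&t\le s\le0,\\
\|U(t,s)\Pi^c(s)\|&\le Ke^{\eta(t-s)+\eta|s|},&&s\le t\le0,\\
\int_s^t\big(C\|\zeta\|-4^N\big)dr&\le K+\eta|s|,&&s\le t\le0.
\end{align*}
The last line follows from the ergodic theorem.

\textbf{Step 2} (the inhomogeneous problem). Let
$f\in C((-\infty,0];V')$ satisfy $|f(t)|_{V'}\le e^{2\gamma t}$. We define a
solution $\mathcal Gf$ of $\dot y=\mathcal Ly+f$ as follows. Its component in
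$P_NH$ is
\[
\int_{-\infty}^tU(t,s)\Pi^c(s)P_Nf(s)\,ds
-\int_t^0U(t,s)\Pi^u(s)P_Nf(s)\,ds.
\]
By Step 1 this is bounded by $Ke^{(2\gamma-\eta)t}$. Its component in
$(I-P_N)H$ is the limit, as $T\to\infty$, of the solution that vanishes at
time $-T$. By \eqref{tail} and Step 1 the limit exists, and its squared norm
is at most
\[
K\int_{-\infty}^te^{\eta|s|+4\gamma s}ds\le Ke^{(4\gamma-\eta)t}.
\]
Thus $\mathcal G$ is linear, $|\mathcal Gf(t)|\le Ke^{\gamma t}$, and
$\Pi^u(0)P_N\mathcal Gf(0)=0$. Moreover $\mathcal Gf$ is continuous in $H$ and
locally square integrable in $V$.

\textbf{Step 3} (the fixed point). Let $\mathcal X$ be the Banach space of
continuous $v:(-\infty,0]\to H$ with finite norm
$\sup_te^{-\gamma t}|v(t)|$. By \eqref{B} and Step 2, the bilinear map
$(v,v')\mapsto\mathcal G[B(v,v')]$ is bounded on $\mathcal X$. Hence, for
every sufficiently small $p\in E^u$, the contraction principle gives a
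solution $v\in\mathcal X$ of
\[
v=U(\cdot,0)p-\mathcal G[B(v,v)].
\]
Then $\zeta+v$ is a tempered solution of \eqref{reduced}, and
$\Pi^u(0)P_Nv(0)=p$. So the Lipschitz map
$x\mapsto\Pi^u(0)P_N(x-\zeta(0))$ sends $\cA(\omega)$ onto a set that contains
a ball of $E^u$. Therefore $\dim_H\cA(\omega)\ge\dim E^u$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\delta\in(0,1)\cup[\frac{17}{16},2]$ and $\lambda\ne-1$.
\begin{enumerate}
\item For every sufficiently large value of $G$ there is a noise with that
value, acting on finitely many shells, such that almost surely
\[
\frac{\mu_\delta}{20}\log_2G-C\le\dim_H\cA_\lambda\le\dim_f\cA_\lambda
\le\frac12\log_2G+C.
\]
\item In the original units, let $\sigma_n=2^{-sn}$ if $5$ divides $n$, and
$\sigma_n=0$ otherwise, where $s>0$. There is $C'$, independent of $\nu$, such
that for every $\nu\le1$, almost surely
\[
\frac{3\mu_\delta}{20+10s}\log_2\frac1\nu-C'\le\dim_H\cA_\lambda
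\le\dim_f\cA_\lambda\le3\log_2\frac1\nu+C'.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, let $N$ be the largest integer with
$G_*\sum_{j=1}^N16^{5j}\le G$. Force the shells $5,10,\dots,5N$ with a common
value of $G_m$, adjusted to give the prescribed $G$. Then
$G_*\le G_m\le C$, so that $\Gamma\le CG$. Also
$N\ge\frac1{20}\log_2G-C$. For the second statement, $G$ is a constant
multiple of $\nu^{-3}$. A forced shell has $G_m\ge G_*$ exactly when
$2^{(4+2s)m}$ is at most a certain constant multiple of $\nu^{-3}$. In both
cases apply Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\begin{remark}
The coefficient $\frac12$ in Theorem \ref{thm:upper} cannot be lowered by
contraction of volumes. Force only the shell $m$, with $G_m=G_*$, so that
$\frac12\log_2\Gamma=2m+O(1)$. The linearization about $\zeta$ has an exponent
$4^m\chi$, where $\chi>0$ does not depend on $m$. It also has the double
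exponents $-4^n$ for $n\le m-3$. Hence some volumes of dimension $2m-C$ grow
exponentially along $\zeta$. Whether the attractor itself can reach the
dimension $(\frac12-o(1))\log_2\Gamma$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBPT} L. Angheluta, R. Benzi, L. Biferale, I. Procaccia, F. Toschi,
Anomalous scaling exponents in nonlinear models of turbulence,
\emph{Phys. Rev. Lett.} 97 (2006), 160601.

\bibitem{Arnold} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BBBF} D. Barbato, M. Barsanti, H. Bessaih, F. Flandoli, Some rigorous
results on a stochastic GOY model, \emph{J. Stat. Phys.} 125 (2006), 677--716.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, Non-uniqueness
of stationary measures for stochastic systems with almost surely invariant
manifolds, arXiv:2505.22903.

\bibitem{BLPT} R. Benzi, B. Levant, I. Procaccia, E. S. Titi, Statistical
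properties of nonlinear shell models of turbulence from linear advection
models: rigorous results, \emph{Nonlinearity} 20 (2007), 1431--1441.

\bibitem{BF} H. Bessaih, B. Ferrario, Statistical properties of stochastic 2D
Navier--Stokes equations from linear models, arXiv:1206.4140.

\bibitem{BFT} H. Bessaih, F. Flandoli, E. S. Titi, Stochastic attractors for
shell phenomenological models of turbulence, \emph{J. Stat. Phys.} 140 (2010),
688--717; arXiv:0910.4701.

\bibitem{CLR} T. Caraballo, J. A. Langa, J. C. Robinson, A stochastic
pitchfork bifurcation in a reaction-diffusion equation,
\emph{Proc. R. Soc. Lond. A} 457 (2001), 2041--2061.

\bibitem{CI} V. V. Chepyzhov, A. A. Ilyin, On the fractal dimension of
invariant sets: applications to Navier--Stokes equations,
\emph{Discrete Contin. Dyn. Syst.} 10 (2004), 117--135.

\bibitem{CLT1} P. Constantin, B. Levant, E. S. Titi, Analytic study of shell
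models of turbulence, \emph{Physica D} 219 (2006), 120--141.

\bibitem{CLT2} P. Constantin, B. Levant, E. S. Titi, Sharp lower bounds for
the dimension of the global attractor of the Sabra shell model of turbulence,
\emph{J. Stat. Phys.} 127 (2007), 1173--1192.

\bibitem{CZH} M. Coti Zelati, M. Hairer, A noise-induced transition in the
Lorenz system, \emph{Comm. Math. Phys.} 383 (2021), 2243--2274.

\bibitem{Crauel} H. Crauel, Global random attractors are uniquely determined
by attracting deterministic compact sets, \emph{Ann. Mat. Pura Appl.} 176
(1999), 57--72.

\bibitem{CF} H. Crauel, F. Flandoli, Attractors for random dynamical systems,
\emph{Probab. Theory Related Fields} 100 (1994), 365--393.

\bibitem{Deb} A. Debussche, Hausdorff dimension of a random invariant set,
\emph{J. Math. Pures Appl.} 77 (1998), 967--988.

\bibitem{Gess} B. Gess, Random attractors for degenerate stochastic partial
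differential equations, arXiv:1206.2329.

\bibitem{HS} M. Hairer, D. Stacy, Asymptotics of Lyapunov exponents and phase
transitions for fluids with degenerate forcing, arXiv:2607.05097.

\bibitem{KM} R. Krechetnikov, J. E. Marsden, Dissipation-induced instabilities
in finite dimensions, \emph{Rev. Mod. Phys.} 79 (2007), 519--553.

\bibitem{LR} J. A. Langa, J. C. Robinson, Fractal dimension of a random
invariant set, \emph{J. Math. Pures Appl.} 85 (2006), 269--294.

\bibitem{LS} M. Lifshits, E. Setterqvist, Energy of taut strings accompanying
Wiener process, arXiv:1405.1651.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
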